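\documentclass[10pt, reqno]{amsart}
\usepackage{fullpage, amsfonts, amsmath, amssymb}

\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Determinantal Polynomials and Catalan Numbers for Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stump conjectured that the $q$-Fuss-Catalan numbers of a well-generated reflection group count the minimal generators of the powers of the ideal of determinantal polynomials. We prove this for the groups $G(r,1,n)$ and all powers, give a positive formula for the resulting $(q,t)$-polynomials, and identify them with those coming from rational Cherednik algebras. We also show that the conjecture is false in general: it fails in types $D_n$ $(n\geq 5)$, $E_6$, $E_7$, $E_8$, $H_3$ and $H_4$.
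\end{abstract}

\maketitle

\section{Introduction}

\subsection{Complex reflection groups}
Let $W\subset \GL(V)$ be an irreducible complex reflection group of rank $n$, with degrees $d_1\leq\dots\leq d_n$. Write $\mathcal A$ for its set of reflecting hyperplanes, $N$ for their number, and $N^*$ for the number of reflections. We take $W$ to be well-generated, so that the Coxeter number $h=(N+N^*)/n$ equals $d_n$. Put $P=\C[V]$, and let $e\in\C[W]$ be the trivial idempotent.

\subsection{$q$-Fuss-Catalan numbers}\label{GG}
These are the products
$$C^{(m)}_W(q)=\prod_{i=1}^n\frac{1-q^{mh+d_i}}{1-q^{d_i}},\qquad m\geq 0.$$
Their positivity is explained by the main theorem of Gordon and Griffeth \cite{GG}. At the parameter $k=-m-1/h$, the polynomial representation $P$ of the rational Cherednik algebra has simple quotient $L_m=P/(\Theta)$, where $\Theta\cong V^*$ is a homogeneous system of parameters of degree $mh+1$, and $eL_m$ has Hilbert series $C_W^{(m)}(q)$. The hypothesis on Hecke algebras made in \cite{GG} has since been proved, see \cite{Et}, and the possible systems of parameters have been classified in \cite{SW}.

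Gordon and Griffeth also filter $L_1$ to define a $(q,t)$-Catalan number. They expected it to coincide with the following construction, which involves only commutative algebra.

\subsection{Determinantal polynomials}\label{conj}
Give $S=\C[V\oplus V^*]=P\otimes\Sym(V)$ its natural bigrading. Set $B=S^W$ and
$$A=\{f\in S: wf=\det(w)^{-1}f\text{ for all }w\in W\}.$$
Let $A^m$ be the span of the products of $m$ elements of $A$, with $A^0=B$, and define
$$M^{(m)}=A^m/B_+A^m .$$
This is the space of minimal generators of the ideal $(SA)^m$, and $M^{(1)}$ is the determinantal component of the diagonal coinvariant ring. Denote its bigraded Hilbert series by $\Cat_W^{(m)}(q,t)$. Stump \cite{St} conjectured that
\begin{equation}\label{stump}
\dim M^{(m)}=C_W^{(m)}(1),\qquad\text{and more precisely}\qquad q^{mN^*}\Cat_W^{(m)}(q,q^{-1})=C_W^{(m)}(q).
\end{equation}
The case $m=1$ goes back to Haiman; see \cite{Ob} for the history.

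\subsection{}
The conjecture holds for symmetric groups by Haiman's theorem \cite{Ha}, and for cyclic and dihedral groups by \cite{St}. The closest result to ours is due to Oblomkov \cite{Ob}. Using quiver varieties, he proves \eqref{stump} and the comparison with $L_m$ in type $B_n$, for all $m$ beyond a non-effective bound depending on $n$.

\subsection{Wreath products}\label{main}
Let $W=G(r,1,n)$. For $j\in\Z$ put
\begin{equation}\label{eps}
\epsilon(j)=\max\{0,\,-(r-1)j,\,-rj-m\}.
\end{equation}
For a weakly decreasing $\lambda\in\Z^n$, let $n_j$ be the number of entries equal to $j$, let $|\lambda|=\sum\lambda_i$, and set
\begin{gather*}
d(\lambda)=\sum_{i<l}\max\{0,m-\lambda_i+\lambda_l\}+\sum_i\epsilon(\lambda_i),\\
G_\lambda(v)=\gauss{n_{-m}+\dots+n_0}{n_{-m},\dots,n_0}_v\ \prod_{j>0}\gauss{n_{j-m}+\dots+n_j-1}{n_j}_v\ \prod_{j<-m}\gauss{n_j+\dots+n_{j+m}-1}{n_j}_v .
\end{gather*}
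The brackets are Gaussian multinomial and binomial coefficients, and a factor with $n_j=0$ is $1$.

\begin{theorem}
Let $W=G(r,1,n)$ with $r,n\geq2$, and let $m\geq1$.
\begin{enumerate}
\item Both statements in \eqref{stump} hold.
\item $M^{(m)}\cong\gr eL_m$, where $eL_m$ is filtered by the order of shift operators. For $m=1$, the $(q,t)$-Catalan number of Gordon and Griffeth is $\Cat^{(1)}_W(q,t)$, up to exchanging $q$ and $t$.
\item Summing over weakly decreasing $\lambda\in\Z^n$,
\begin{equation}\label{formula}
\Cat_W^{(m)}(q,t)=\sum_\lambda q^{mn+r|\lambda|}(qt)^{d(\lambda)}G_\lambda(qt).
\end{equation}
\end{enumerate}
\end{theorem}

For $r=2$ this removes the restriction on $m$ in \cite{Ob}. Formula \eqref{formula} is a two-sided relative of the bounce formulae of Haglund and Loehr for the symmetric group \cite{Hag,Lo}.

\subsection{Counterexamples}\label{counter}
It is natural to ask for the same result for all $W$. This is false, even for Weyl groups and $m=1$.

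\begin{theorem}
\begin{enumerate}
\item If $W$ has type $D_n$ with $n\geq5$, $E_6$ or $H_4$, then $\dim M^{(1)}>C_W^{(1)}(1)$.
\item There is a constant $c>0$ such that $\dim M^{(m)}\geq cm^5$ in types $H_3$ and $H_4$, and $\dim M^{(m)}\geq cm^{11}$ in types $E_7$ and $E_8$. Since $C_W^{(m)}(1)=O(m^n)$, the conjecture fails in these four types for all large $m$.
\end{enumerate}
\end{theorem}

Combining the two theorems with \cite{Ha,St} gives the following.

\begin{corollary}
Let $W$ be an irreducible Coxeter group not of type $D_4$ or $F_4$. Then \eqref{stump} holds for all $m$ if and only if $W$ has type $A_n$, type $B_n$, or is dihedral.
\end{corollary}

We do not decide the conjecture for $D_4$ and $F_4$, nor the single case $m=1$ for $E_7$ and $E_8$. Among non-real groups we settle only the family $G(r,1,n)$.

\subsection{Layout of the paper}
The next section contains the proofs. Theorem \ref{main} follows from two inequalities. The upper bound for $M^{(m)}$ is elementary. It uses a filtration by leading terms, of the kind used for Coulomb branches in \cite{BFN,GKO}, together with relations obtained from Cramer's rule. These relations resemble those in the cohomology of Hessenberg varieties \cite{AHMMS}. The lower bound comes from \ref{GG} through shift operators, following the strategy of \cite{Go,GS}. In type $D$ we also use a deformation argument of Feigin and Loktev \cite{FL}. The last section lists the character data needed for $E_6$.

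\section{Proofs}

\subsection{Symbolic powers}\label{symbolic}
For $H\in\mathcal A$ let $W_H$ be its pointwise stabiliser, of order $e_H$. Choose $\alpha_H\in V^*$ with kernel $H$, and $\alpha_H^\vee\in V$ spanning the $W_H$-stable complement of $H$, with $\alpha_H(\alpha_H^\vee)=1$. Let $\mathfrak p_H\subset S$ be the ideal generated by $\alpha_H$ and $(\alpha_H^\vee)^{e_H-1}$, and set
$$A^{(m)}=\Big\{f\in\bigcap_{H\in\mathcal A}\mathfrak p_H^m\ :\ wf=\det(w)^{-m}f\text{ for all }w\in W\Big\}.$$
The action of $W_H$ on monomials shows that $A^{(1)}=A$, so $A^m\subseteq A^{(m)}$. Taking $r=e_H$ in \eqref{eps}, we have
\begin{equation}\label{monomial}
\alpha_H^{m+rj}(\alpha_H\alpha_H^\vee)^a\in\mathfrak p_H^m\iff a\geq\epsilon(j).
\end{equation}

\subsection{Leading terms}\label{leading}
Let $W$ be $G(r,1,n)$ with $r\geq2$, or $G(r,r,n)$ with $r\geq1$, acting on $\C^n$. Write $S=\C[x_1,y_1,\dots,x_n,y_n]$, $z_i=(x_i,y_i)$ and $u_i=x_iy_i$, and regard $S$ as a subring of $\C[u_1,\dots,u_n][x_1^{\pm1},\dots,x_n^{\pm1}]$. An element of $A^{(m)}$ is a sum of elements of $A^{(m)}$ of the form
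$$f=\sum_{\lambda\in\Z^n}f_\lambda(u)\prod_i x_i^{c+r\lambda_i}.$$
Here $c=m$ for $G(r,1,n)$. For $G(r,r,n)$ we have $0\leq c<r$, and we redefine $\epsilon(j)$ to be $\max\{0,-c-rj\}$. We call $\lambda_i$ the \emph{level} of $z_i$ in the corresponding term.

Let $\lambda$ be weakly decreasing. We say that $f$ has \emph{leading term $f_\lambda$ at $\lambda$} if, whenever $f_\nu\neq0$, the decreasing rearrangement of $\nu$ is at most $\lambda$ in the dominance order. When two elements are multiplied, their leading terms multiply and the vectors $\lambda$ add. Let $\Lambda_\lambda\subseteq\C[u]$ be the ring of invariants of the stabiliser of $\lambda$ in $\mathfrak S_n$, and put
$$\pi_\lambda=\prod_{i<l}(u_i-u_l)^{\max\{0,\,m-\lambda_i+\lambda_l\}}\prod_iu_i^{\epsilon(\lambda_i)}.$$

\begin{proposition}
If $f\in A^{(m)}$ and $\lambda$ is maximal among the decreasing vectors with $f_\lambda\neq0$, then $f_\lambda\in\pi_\lambda\Lambda_\lambda$. Conversely, each element of $\pi_\lambda\Lambda_\lambda$ is the leading term at $\lambda$ of an element of $A^m$. Consequently $A^m=A^{(m)}$.
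\end{proposition}

\begin{proof}
The coefficient $f_\lambda$ is divisible by $u_i^{\epsilon(\lambda_i)}$: by \eqref{monomial} for $G(r,1,n)$, and because $f$ is a polynomial for $G(r,r,n)$.

Fix $i<l$, and put $w=x_i/x_l$ and $d=\lambda_i-\lambda_l$. Once the $x$'s are inverted, the ideal $(x_i-x_l,y_i-y_l)$ becomes $(w-1,u_i-u_l)$. So its $m$th power contains the part of $f$ supported on the line through $\lambda$ in the direction of the root $(i,l)$. By maximality and symmetry, this part is a monomial times a polynomial of degree $d$ in $w^r$ with top coefficient $f_\lambda$. Expanding in powers of $w^r-1$, a local parameter at $w=1$, shows that $(u_i-u_l)^{m-d}$ divides $f_\lambda$ if $d<m$. Thus $\pi_\lambda$ divides $f_\lambda$. Both transform in the same way under the stabiliser of $\lambda$, so the quotient lies in $\Lambda_\lambda$.

For $m=1$ the converse follows by antisymmetrising. In general write
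\begin{equation}\label{floor}
\lambda=\lambda^{(0)}+\dots+\lambda^{(m-1)},\qquad \lambda^{(s)}_i=\lfloor(\lambda_i+s)/m\rfloor ,
\end{equation}
and multiply elements of $A$ with leading terms at the $\lambda^{(s)}$. For $G(r,r,n)$ we use the given $c$ in the factor $s=0$, and $c=0$ in the other factors.

If $\lambda_i-\lambda_l=d\geq0$, then $\lambda_i^{(s)}=\lambda_l^{(s)}$ for exactly $\max\{0,m-d\}$ values of $s$. If $\lambda_i\geq0$, then all $\lambda_i^{(s)}\geq0$. If $\lambda_i<0$, then all $\lambda_i^{(s)}\leq0$, and exactly $\min\{m,-\lambda_i\}$ of them are negative, $\lambda_i^{(0)}$ among them. Hence $\prod_s\pi_{\lambda^{(s)}}=\pi_\lambda$, where each factor is formed with $m=1$. Moreover the rings $\Lambda_{\lambda^{(s)}}$ generate $\Lambda_\lambda$, because each of the power sums $\sum_{\lambda_i\geq j}u_i^a$ lies in one of them. This proves the converse. Only finitely many $\lambda$ occur in a given bidegree, so induction gives $A^m=A^{(m)}$.
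\end{proof}

\subsection{Relations}\label{relations}
From here to the end of \ref{upper} we take $W=G(r,1,n)$. A \emph{window} is a set $\Omega$ of $m$ consecutive integers. For a fixed $\lambda$ and $a\geq0$, put $p_a=\sum_iu_i^a$ and
$$\phi_\Omega(z)=\prod_{\lambda_l\in\Omega}(z-u_l),\qquad
\rho^+_{\Omega,a}=\sum_{\lambda_i>\max\Omega}u_i^a\phi_\Omega(u_i),\qquad
\rho^-_{\Omega,a}=\sum_{\lambda_i<\min\Omega}u_i^a\phi_\Omega(u_i).$$
Let $J_\lambda\subseteq\Lambda_\lambda$ be the ideal generated by the $p_a$ with $a\geq1$, the $\rho^+_{\Omega,a}$ with $\max\Omega\geq0$, and the $\rho^-_{\Omega,a}$ with $\max\Omega<0$.

\begin{lemma}
Each element of $\pi_\lambda J_\lambda$ is the leading term at $\lambda$ of an element of $B_+A^m$.
\end{lemma}

\begin{proof}
The multiples of $p_a$ are accounted for by $p_a\in B_+$.

Suppose first that $m=1$ and $\Omega=\{j\}$ with $j\geq0$, and let $b=x^{1+rj}$. Adjoin a point $z_0$ and put $\lambda'=(j,\lambda_1,\dots,\lambda_n)$. Let $G\in\C[u_0,\dots,u_n]$ be invariant under the stabiliser of $\lambda'$. There is an antisymmetric polynomial $F(z_0,\dots,z_n)$, supported on the permutations of $\lambda'$, whose term at $\lambda'$ is
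$$G\,\phi_\Omega(u_0)\,b(z_0)\,\pi_\lambda\prod_{i\geq1}x_i^{1+r\lambda_i}.$$
Let $F^>$ be the part of $F$ in which $z_0$ has level greater than $j$, and define
$$\Xi=\sum_{i=1}^nu_i^a\,b(z_i)^{-1}F^>(z_i,z_1,\dots,z_n).$$
Now $F^>$ is a sum of products $f(z_0)\,\omega(z_1,\dots,z_n)$, where $\omega\in A$ and $f/b$ is a non-constant monomial of degree divisible by $r$ in the grading $\deg x=1$, $\deg y=-1$. Therefore $\Xi\in B_+A$.

Fix $i$, and let $F_{s,s'}$ be the part of $F$ in which $z_0$ has level $s$ and $z_i$ has level $s'$. By antisymmetry, $F_{s,s'}=-F_{s',s}$ on $z_0=z_i$. The $i$th summand of $\Xi$ involves the terms with $s>j$, and there are three cases.
\begin{itemize}
\item The terms with $s'>j$ cancel.
\item A term with $s'<j$ is supported on permutations of the vector obtained from $\lambda$ by replacing two entries $s,s'$ by $j,\ s+s'-j$. This vector is strictly below $\lambda$.
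\item A term with $s'=j$ may be replaced by $-F_{j,s}$, and contributes only to permutations of $\lambda$.
\end{itemize}
So the leading term of $\Xi$ at $\lambda$ is
$$-\pi_\lambda\sum_{\lambda_i>j}u_i^a\,G(u_i,u_1,\dots,u_n)\,\phi_\Omega(u_i).$$
The products $u_0^aG$ span $\Lambda_\lambda[u_0]$, as one sees by considering power sums. We therefore obtain every multiple of every $\rho^+_{\Omega,a}$. If $j<0$, the same argument with $b=y^{-1-rj}$, and with the part of $F$ in which $z_0$ has level less than $j$, gives the multiples of $\rho^-_{\Omega,a}$.

For general $m$, each window is $\{j:\lfloor(j+s)/m\rfloor=\kappa\}$ for some $0\leq s<m$ and $\kappa\in\Z$, and $\max\Omega\geq0$ exactly when $\kappa\geq0$. Thus $\rho^\pm_{\Omega,a}$ is a relation for $\lambda^{(s)}$ of the kind just treated. Multiplying by elements of $A$ with arbitrary leading terms at the other summands in \eqref{floor} completes the proof.
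\end{proof}

\subsection{Complete intersections}\label{ci}
Let $I$ be an interval of at least $m$ integers, and put $n_I=\sum_{j\in I}n_j$. For $j>\max I$ set $\Omega_j=[j-m,j-1]$ and $\rho_{j,a}=\rho^+_{\Omega_j,a}$. For $j<\min I$ set $\Omega_j=[j+1,j+m]$ and $\rho_{j,a}=\rho^-_{\Omega_j,a}$. Let $w_j=\deg\phi_{\Omega_j}$.

\begin{lemma}
The quotient of $\Lambda_\lambda$ by the $n$ elements $p_1,\dots,p_{n_I}$ and $\rho_{j,a}$ $(j\notin I,\ 0\leq a<n_j)$ has Hilbert series
$$\gauss{n_I}{(n_j)_{j\in I}}_v\ \prod_{j\notin I}\gauss{w_j+n_j-1}{n_j}_v .$$
\end{lemma}

\begin{proof}
If $w_j=0<n_j$ for some $j\notin I$, then $\rho_{j,0}$ is a non-zero constant and both sides vanish. Otherwise all $n$ elements have positive degree. Since $\Lambda_\lambda$ is a polynomial ring, it suffices to show that their only common zero $u\in\C^n$ is the origin; the formula then follows by comparing degrees.

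We claim that for $j>\max I$, each $u_i$ with $\lambda_i\geq j$ is a root of $\phi_{\Omega_j}$. By descending induction on $j$, such a $u_i$ is either a root or equal to a coordinate of level $j$. So $\rho_{j,a}=\sum_zc_zz^a\phi_{\Omega_j}(z)$, where $z$ runs over at most $n_j$ distinct numbers and each $c_z$ is a positive integer. The Vandermonde determinant now proves the claim. The same argument applies below $I$.

Hence every $u_i$ equals a coordinate with level in $I$, and the $u_i$ take at most $n_I$ distinct values. The vanishing of $p_1,\dots,p_{n_I}$ then forces $u=0$, again by Vandermonde.
\end{proof}

\subsection{The upper bound}\label{upper}
For $I=[-m,0]$, the elements in Lemma \ref{ci} lie in $J_\lambda$ and the series is $G_\lambda(v)$. Filter $A^m$ by a total order refining dominance. By Proposition \ref{leading} and Lemma \ref{relations}, there is a bigraded surjection
\begin{equation}\label{surj}
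\bigoplus_\lambda \Big(\pi_\lambda\prod_ix_i^{m+r\lambda_i}\Big)\,\Lambda_\lambda/J_\lambda\longrightarrow\gr M^{(m)}.
\end{equation}
Thus the right side of \eqref{formula} bounds the left side coefficientwise.

\begin{lemma}
$\sum_\lambda G_\lambda(1)=\binom{(m+1)n}{n}$.
\end{lemma}

\begin{proof}
The sum counts forests on $n$ vertices built as follows. Start with a sequence of roots, each with a level in $[-m,0]$. Then, working outwards from this interval, distribute $n_j$ new vertices of level $j$ as children among the $w_j$ vertices with level in $\Omega_j$.

Every vertex can have children at exactly $m$ levels. For a root of level $-s$ these are $1,\dots,m-s$ and $-m-1,\dots,-m-s$. So the generating function $Y(z)$ for trees with a root of given level satisfies $Y=z\psi(Y)$, where $\psi(t)=(1-t)^{-m}$. The generating function for forests is
$$\frac1{1-(m+1)Y}=\frac{(1-Y)^{-1}}{1-z\psi'(Y)}.$$
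By Lagrange inversion, its coefficient of $z^n$ is the coefficient of $t^n$ in $(1-t)^{-1}\psi(t)^n$, which is $\binom{(m+1)n}{n}$.
\end{proof}

\subsection{Rational Cherednik algebras}\label{cherednik}
Let $W$ be arbitrary again, and choose $k\in\C$ with $ke_H\notin\Z$ for all $H$. The rational Cherednik algebra $\HH_k$ is generated by $P$, $W$ and the Dunkl operators
$$T_y=\partial_y+k\sum_{H\in\mathcal A}\frac{\alpha_H(y)}{\alpha_H}\sum_{w\in W_H}(1-w),\qquad y\in V.$$
Put $\delta=\prod_H\alpha_H^{e_H-1}$. It has degree $N^*$ and generates the $\det$-isotypic part of $P$ over $P^W$. Let $e_{\det}$ be the corresponding idempotent.

Let $\mathcal D$ be the ring of differential operators on $\{\delta\neq0\}$. We filter it by order, so that $\gr\mathcal D=S[\delta^{-1}]$. The identification $\mathcal D=(\mathcal D\rtimes W)e$ gives an action $*$ of $\HH_k$ on $\mathcal D$. Here $W$ acts by conjugation, and $(a*D)(f)=a(Df)$ for $a\in\HH_k$ and $f\in P^W$.

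For a hyperplane $H$, abbreviate $\alpha=\alpha_H$, $r=e_H$ and $\theta=\alpha\partial_\alpha$, and set $\OO_H=\C(H)[[\alpha]]$ and $\OO_H'=\C(H)[[\alpha^r]]$. Define $\mathcal N_{k,m}$ to be the set of $D\in\mathcal D$ such that, for all $H$,
\begin{equation}\label{local}
D\,\OO_H'\subseteq\OO_H\qquad\text{and}\qquad D\big(\alpha^{b-(k+m)r}\OO'_H\big)\subseteq\alpha^{-kr}\OO_H\quad(0<b<r).
\end{equation}
Put $Q_{k,m}=\mathcal N_{k,m}^W$. An element of $Q_{k,m}$ preserves $\OO_H'$ and maps $\alpha^{b-(k+m)r}\OO_H'$ into $\alpha^{b-kr}\OO'_H$. Hence $Q_{k,m}Q_{k+m,m'}\subseteq Q_{k,m+m'}$.

\begin{lemma}
$\mathcal N_{k,m}$ is an $\HH_k$-submodule of $\mathcal D$, and $\gr Q_{k,m}\subseteq\delta^mA^{(m)}$.
\end{lemma}

\begin{proof}
Stability under $P$ and $W$ is clear. Let $D\in\mathcal N_{k,m}$ and fix $H$. In $T_y*D$, the derivative along $H$ and the terms indexed by other hyperplanes satisfy \eqref{local} at $H$. What remains is a multiple of
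$$\alpha^{-1}\big(\theta D_0+(\theta+kr)(D-D_0)\big),$$
where $D_0$ is the $W_H$-invariant part of $D$. In the first condition of \eqref{local}, a term in $\alpha^0$ can only come from $D_0$, and $\theta$ kills it. In the second, a term in $\alpha^{-kr}$ can only come from $D-D_0$, and $\theta+kr$ kills it. So $T_y*D\in\mathcal N_{k,m}$.

Now let $D\in Q_{k,m}$. Expand it as $\sum_j\alpha^{rj}D_j(\theta)$, where $D_j$ is a polynomial whose coefficients are differential operators on $\C(H)$. By \eqref{local}, $D_j$ vanishes at $rl$ for $0\leq l<-j$, and at $b-(k+m)r+rl$ for $0<b<r$ and $0\leq l<m-j$. These are $\epsilon(j-m)$ points, and they are distinct since $kr\notin\Z$.

The symbol of $\theta$ is $\alpha\alpha^\vee$. So the symbol $\sigma$ of $D$ satisfies
$$\alpha^{-m(r-1)}\sigma=\sum_j\alpha^{m+r(j-m)}(\alpha\alpha^\vee)^{\epsilon(j-m)}\sigma_j,$$
where each $\sigma_j$ is a polynomial in $\alpha\alpha^\vee$ with coefficients in $\C(H)\otimes\Sym(H)$. By \eqref{monomial}, $\delta^{-m}\sigma$ has no pole along $H$ and satisfies the condition imposed by $\mathfrak p_H^m$. This holds for every $H$, so $\delta^{-m}\sigma\in A^{(m)}$.
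\end{proof}

\subsection{Shift operators}\label{shift}
Directly from \eqref{local}, we have $1\in\mathcal N_{k,0}$, $\delta\in\mathcal N_{k,1}$ and $\delta^{-1}(e_{\det}*\mathcal N_{k,1})\subseteq Q_{k+1,0}$. The symbols of $\HH_k*1$ include all of $S$, and those of $\HH_k*\delta$ include all of $\delta S$. Put $U_k=Q_{k,0}$. Comparing symbols by means of Lemma \ref{cherednik} gives
\begin{equation}\label{shifteq}
U_k=e\HH_k*1,\qquad Q_{k,1}=e\HH_k*\delta,\qquad U_{k+1}=\delta^{-1}(e_{\det}\HH_k*\delta),
\end{equation}
with $\gr U_k=B$ and $\gr Q_{k,1}=\delta A$. So $U_k$ is the spherical subalgebra, and the last equality is the shift isomorphism, for which see \cite{BC}.

The \emph{shift operators} are the elements of $Q_k^m=Q_{k,1}Q_{k+1,1}\cdots Q_{k+m-1,1}$, with $Q^0_k=U_k$. This is a $(U_k,U_{k+m})$-bimodule, and
\begin{equation}\label{sandwich}
\delta^mA^m\subseteq\gr Q_k^m\subseteq\delta^mA^{(m)}.
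\end{equation}
The relation between $\gr Q_k^m$ and symbolic powers appears for real groups in work of Kivinen; see \cite[Section 1]{Ob}.

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
Let $W=G(r,1,n)$ and $k=-m-1/h$. Since $h=rn>e_H$, we have $ke_H\notin\Z$. Write $\Rad_k$ for the unique maximal $\HH_k$-submodule of $P$.

By \ref{GG} and the Koszul resolution, $L_m\cong P/(x_1^{mh+1},\dots,x_n^{mh+1})$ as a graded $W$-module. The polynomial $\delta$ has degree $h-1$ in each variable, so $\det$ occurs in $L_m$ when $m\geq1$. Hence $\delta\notin\Rad_k$. It follows that $\HH_k\delta=P$, and so $Q_{k,1}(1)=P^W$.

Next, suppose that $f\in P^W$ and $\delta f\notin\Rad_k$. Then $\delta\in e_{\det}\HH_k(\delta f)$, so $1\in U_{k+1}f$ by \eqref{shifteq}, and $f\notin\Rad_{k+1}$. Therefore $Q_{k,1}$ maps $\Rad_{k+1}^W$ into $\Rad_k^W$.

Apply these two facts at $k,k+1,\dots,k+m-1$, and recall that $\Rad_{-1/h}=P_+$. We find that $D\mapsto D(1)$ induces a surjection $Q_k^m\to eL_m$. It kills $Q_k^m\mathcal I$, where
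$$\mathcal I=\{D\in U_{-1/h}:D(1)\in P_+\},\qquad \gr\mathcal I=B_+ .$$
Give $eL_m$ the quotient filtration. By Proposition \ref{leading} and \eqref{sandwich}, $\gr Q_k^m=\delta^mA^m$. So we obtain a surjection
$$M^{(m)}\longrightarrow\gr eL_m,$$
which sends bidegree $(a,b)$ to polynomial degree $mN^*+a-b$.

By \ref{GG} the target has dimension $\binom{(m+1)n}n$, and by \ref{upper} the source has at most this dimension. Thus this map and \eqref{surj} are isomorphisms, and $\Lambda_\lambda/J_\lambda$ has Hilbert series $G_\lambda(v)$. This proves (1), (3) and the first part of (2).

Finally, Gordon and Griffeth generate $L_1$ from its unique copy of $\wedge^nV^*$. By uniqueness, $B_+$ kills this generator in the associated graded module. The invariants of that module are therefore a quotient of $A'/B_+A'$, where $A'$ is the $\det$-isotypic part of $S$. The involution $x_i\leftrightarrow y_i$ identifies $A'/B_+A'$ with $M^{(1)}$, so the quotient map is an isomorphism by dimension. \hfill$\Box$

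\subsection{A deformation}\label{deform}
For $j\geq0$, let $X_j\subset\C[x,y]$ be spanned by the monomials of degrees $j,j+2,j+4,\dots$. We view $\Sym^nX_j$ and $\wedge^nX_j$ as the symmetric and antisymmetric tensors inside $\C[x,y]^{\otimes n}$. Define
$$\mathcal C_n(X_j)=\wedge^nX_j\big/(\Sym^nX_0)_+\cdot\wedge^nX_j .$$
The algebra $\Sym^nX_0$ is generated by the sums $\sum_if(z_i)$. So $\mathcal C_n(X_j)$ is the space of coinvariants for $X_2$ acting by derivations. The next lemma adapts the method of \cite{FL}.

\begin{lemma}
$\dim\mathcal C_n(X_j)\geq\binom{2n+j-1}{n}$.
\end{lemma}

\begin{proof}
Let $\mathcal D_j$ be the space of differential operators from $\OO(n-1)$ to $\OO(n-1+j)$ on $\mathbb P^1$. Its associated graded is $\bigoplus_{i\geq0}H^0(\OO(j+2i))=X_j$, compatibly with the right action of $\mathcal D_0$.

Let $Y$ and $Y'$ be the spaces of sections of the two bundles, of dimensions $n$ and $n+j$. Every linear map $Y\to Y'$ is given by a differential operator. Hence the natural map $\wedge^n\mathcal D_j\to\Hom(\wedge^nY,\Sym^nY')$ is onto. The algebra $\Sym^n\mathcal D_0$ acts on the line $\wedge^nY$ by a character. Its kernel $\mathcal I$ satisfies $\gr\mathcal I=(\Sym^nX_0)_+$, and our map kills $(\wedge^n\mathcal D_j)\mathcal I$. Passing to associated graded spaces gives $\dim\mathcal C_n(X_j)\geq\dim\Sym^nY'$.
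\end{proof}

\subsection{Proof of Theorem \ref{counter}(1) in type $D_n$}\label{typeD}
Here
$$B=\Sym^nX_0\oplus\Sym^nX_1,\qquad A=\wedge^nX_0\oplus\wedge^nX_1,\qquad C_W^{(1)}(1)=\binom{2n-1}n+\binom{2n-2}n.$$
For $f_1,\dots,f_n\in X_2$, expand the identity $\sum_i(1\wedge f_1\wedge\dots\wedge f_n)(z_i,z_1,\dots,z_n)=0$ along the first argument. This shows that $\wedge^nX_2\subseteq(\Sym^nX_0)_+\cdot\wedge^nX_0$. Since $\Sym^nX_1\cdot\wedge^nX_1\subseteq\wedge^nX_2$, we obtain
$$M^{(1)}=\mathcal C_n(X_0)\oplus\mathcal C_n(X_1)/K,$$
where $K$ is the image of $\Sym^nX_1\cdot\wedge^nX_0$.

Write $X_1=\C x\oplus\C y\oplus X_3$. Taking the coefficient of $x\wedge y$ defines a surjection $\wedge^nX_1\to\wedge^{n-2}X_3$ which commutes with $X_2$. It induces a surjection $\gamma:\mathcal C_n(X_1)\to\mathcal C_{n-2}(X_3)$. The space $\Sym^nX_1$ is spanned by the tensors $\beta^{\otimes n}$, and
$$\beta^{\otimes n}\cdot\wedge^nX_0=\wedge^n(\beta X_0)\subseteq\wedge^n(\C\beta+X_3).$$
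So $\gamma(K)=0$, and Lemma \ref{deform} gives
$$\dim M^{(1)}\geq C_W^{(1)}(1)+\dim(\ker\gamma/K).$$

It remains to find an element of $\ker\gamma$ outside $K$. Let $\omega$ be the wedge of $n$ monomials of least possible degree in $X_1$, subject to omitting $x$. Clearly $\gamma(\omega)=0$. Using exponents for repetitions, $\deg\omega$ is the sum of the first $n$ terms of $1,3^4,5^6,7^8,\dots$. The least degree in $\Sym^nX_1\cdot\wedge^nX_0$ is the sum of the first $n$ terms of $1,3^3,5^5,7^7,\dots$. The first sequence is termwise at most the second, and strictly smaller in the fifth place. So for $n\geq5$ it suffices to show that $\omega\neq0$ in $\mathcal C_n(X_1)$.

This last space is $M^{(1)}$ for $G(2,1,n)$, so we can use \ref{leading}--\ref{upper} with $r=2$ and $m=1$. The element $\omega$ is supported on the permutations of a single $\lambda$, whose entries fill an interval containing $-1$ and $0$. Its leading term is $\pm\pi_\lambda\phi_{\{0\}}(0)$. As \eqref{surj} is an isomorphism, we need only show that $\phi_{\{0\}}(0)\notin J_\lambda$.

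Suppose otherwise. We have
$$\rho^+_{\{0\},a}+\rho^-_{\{0\},a}=\sum_iu_i^a\phi_{\{0\}}(u_i),$$
and the right side lies in the ideal generated by $\phi_{\{0\}}(0)$ and $p_1,p_2,\dots$. So every $\rho^-_{\{0\},a}$ lies in $J_\lambda$, and we may apply Lemma \ref{ci} with $I=\{0\}$. The resulting bound for $\dim\Lambda_\lambda/J_\lambda$ is $G_\lambda(1)$ with the factor $\binom{n_0+n_{-1}}{n_{-1}}$ replaced by the strictly smaller $\binom{n_0+n_{-1}-1}{n_{-1}}$. The other factors are positive, because the entries of $\lambda$ fill an interval. This contradicts the equality $\dim\Lambda_\lambda/J_\lambda=G_\lambda(1)$ from \ref{proofmain}. \hfill$\Box$

\subsection{A numerical test}\label{test}
Let $W$ be a Coxeter group. Then $\SL_2$ acts on $V\oplus V^*=V\otimes\C^2$, and so on $M^{(1)}$. Write $\Sigma_j$ for its irreducible representation of dimension $j+1$.

Grade $S$ by \emph{weight}, the difference of the two degrees. By Gordon's theorem \cite{Go}, $M^{(1)}$ has a graded quotient with Hilbert series $q^{-N}C_W^{(1)}(q)$. Consequently $\dim M^{(1)}>C_W^{(1)}(1)$ unless, for every $0\leq j\leq N$,
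\begin{equation}\label{mult}
[M^{(1)}:\Sigma_j]=\text{the coefficient of }q^{N-j}\text{ in }(1-q^2)C_W^{(1)}(q).
\end{equation}

This gives a quick independent check of \ref{typeD} for $D_5$, where the right side of \eqref{mult} is $0$ for $j=1$. In total degree we have $A_{11}=\Sigma_3$ and
$$A_{13}=\Sigma_1\oplus(\wedge^2\Sigma_3\otimes\Sigma_5),$$
which contains $\Sigma_1$ twice. But $(B_+A)_{13}=B_2A_{11}$ is a quotient of $\Sigma_2\otimes\Sigma_3$, which contains it once.

\subsection{Proof of Theorem \ref{counter}(1) in type $H_4$}
Write $V=V_1\otimes V_2$ with $\dim V_i=2$. The rotation subgroup $W^+$ is the image of $\Gamma\times\Gamma$, where $\Gamma$ is the binary icosahedral group. A reflection $s$ exchanges the two summands of $\wedge^2V=\Sym^2V_1\oplus\Sym^2V_2$. The ring $\C[V_1]^\Gamma$ has generators in degrees $12$, $20$ and $30$.

For each of these degrees $d$, choose a $\Gamma$-invariant form $f$ of degree $d/2$ on $\Sym^2V_1$ which does not vanish on all squares. Let $F(x,y)$ be the value of $f$ on the first component of $x\wedge y$, for $x,y\in V$. Then $F-sF$ is an $\SL_2$-invariant element of $A_d$. Consider the set
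$$Z=\{(u\otimes v,\,u\otimes v'):u\in V_1,\ v,v'\in V_2\}.$$
On $Z$ the second component of $x\wedge y$ is zero, so $F-sF$ does not vanish identically there.

A $W^+$-invariant of degree $j$ restricts on $Z$ to a $\Gamma$-invariant of degree $j$ in $u$. It therefore vanishes on $Z$ unless $j$ lies in the semigroup generated by $12$, $20$ and $30$. None of these three numbers is a sum of two positive elements of the semigroup, so $(B_+A)_d$ vanishes on $Z$. Hence $[M^{(1)}:\Sigma_0]\geq3$.

On the other hand $N=60$, and the coefficient of $q^{60}$ in
$$(1-q^2)C_W^{(1)}(q)=\frac{(1+q^{30})(1-q^{32})(1-q^{42})(1-q^{50})}{(1-q^{12})(1-q^{20})}$$
is $2$. So \eqref{mult} fails. \hfill$\Box$

\subsection{Proof of Theorem \ref{counter}(1) in type $E_6$}\label{E6}
The three quadratic invariants spanning $B_2$ form a regular sequence in $S$. Put $\bar A=A/B_2A$ and $\bar B=B/B_2B$. Let $g_a(\tau)$ be the multiplicity of an irreducible representation $\tau$ in $P_a$ minus its multiplicity in $P_{a-2}$. Then
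$$\dim\bar A_{a,b}=\eta(a,b)-\eta(a-1,b-1),\qquad\text{where }\ \eta(a,b)=\sum_\tau g_a(\tau)\,g_b(\tau\otimes\det).$$
The same formula without the twist by $\det$ computes $\dim\bar B_{a,b}$. The data in Section \ref{data} give the following.
\begin{itemize}
\item $\bar B_j=0$ for $1\leq j\leq4$, and $\bar B_6=\Sigma_6$.
\item $\bar A_j=0$ for $j<14$ and for $j=15$, and $\bar A_{14}=\Sigma_0$.
\item $\eta(11,9)=15$, $\eta(12,8)=14$ and $\eta(10,8)=\eta(11,7)=5$.
\end{itemize}
By the last item, $[\bar A_{20}:\Sigma_2]=\dim\bar A_{11,9}-\dim\bar A_{12,8}=10-9=1$. By the first two, $(\bar B_+\bar A)_{20}=\bar B_6\bar A_{14}$ does not contain $\Sigma_2$. So $\Sigma_2$ occurs in $M^{(1)}$.

However $N=36$, and the coefficient of $q^{34}$ in
$$(1-q^2)C_W^{(1)}(q)=\frac{(1-q^{14})(1-q^{17})(1-q^{18})(1-q^{20})(1-q^{21})(1-q^{24})}{(1-q^5)(1-q^6)(1-q^8)(1-q^9)(1-q^{12})}$$
is $0$. So \eqref{mult} fails. \hfill$\Box$

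\subsection{A parity obstruction}\label{parity}
The groups $H_3$ and $E_7$ share two properties. First, they contain $-1$ and have odd rank, so that $A$ has only odd weights. Second, they have an irreducible representation $\tau$, of dimension $4$ and $512$ respectively, on which reflections have trace zero.

\begin{proposition}
In types $H_3$ and $E_7$, the module $\bigoplus_{m\geq0}A^{(m)}$ is not finitely generated over $\mathcal R=\bigoplus_{m\geq0}A^m$.
\end{proposition}

\begin{proof}
Fix a transcendental $k$. The algebras $\HH_{k-j}$, $j\in\Z$, are simple by \cite[Theorem 3.1]{BEG}. By \eqref{shifteq}, each $Q_{k-j,1}$ is then an invertible bimodule over simple algebras. The tensor product of consecutive ones is a simple bimodule, so it maps isomorphically onto their product in $\mathcal D$.

Write $L_k(\sigma)$ for the simple $\HH_k$-module with lowest weight space $\sigma$, and put
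$$Y_m=Q^m_{k-m}\otimes_{U_k}eL_k(\tau).$$
This is a simple $U_{k-m}$-module.

For dual bases $\{x_i\}$ of $V^*$ and $\{y_i\}$ of $V$, let $\mathbf h_k=\frac12\sum_i(x_iT_{y_i}+T_{y_i}x_i)$. It acts on $P$ as the degree operator plus $n/2+kN$. Its lowest eigenvalue on $L_k(\sigma)$ is $n/2+k\kappa_\sigma$, where $\kappa_\sigma\in\Z$ is the scalar by which the sum of the reflections acts on $\sigma$. If $D\in Q^m_{k-m}$ is homogeneous with symbol $\delta^ma$, then $\mathbf h_{k-m}D-D\mathbf h_k$ is $D$ times the weight of $a$.

Since $\kappa_\tau=0$, the eigenvalues of $\mathbf h_{k-m}$ on $Y_m$ lie in $n/2+\Z$. They are bounded below, because $Q^m_{k-m}$ is a finitely generated right module. So $Y_m=eL_{k-m}(\sigma)$ for some $\sigma$, and $\kappa_\sigma=0$ because $k$ is irrational. As $P$ is generated over $P^W$ in degrees at most $N$, we conclude that
\begin{equation}\label{bounded}
\text{the lowest eigenvalue on }Y_m\text{ lies in }[n/2,\,n/2+N]\text{ for every }m.
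\end{equation}

Suppose the proposition is false. By \eqref{sandwich}, $\bigoplus_m\delta^{-m}\gr Q^m_{k-m}$ is an $\mathcal R$-submodule of $\bigoplus_mA^{(m)}$, so it is finitely generated. Lift a finite set of bihomogeneous generators to homogeneous operators $D_1,\dots,D_s$. Choose also finitely many bihomogeneous elements of $B$ and $A$ which generate $\mathcal R$. By induction on order, $Q_{k-m}^m$ is spanned by products $a_1\cdots a_lD_i$. Here each $a_j$ is a homogeneous lift of one of the chosen elements, taken at the appropriate parameter. As $\mathcal R$ is commutative, we may arrange that the weights of the $a_j$ decrease weakly from left to right.

Fix a non-zero eigenvector $v\in Y_0$. The vectors $a_1\cdots a_lD_iv$ span $Y_m$. The factors of negative weight act first, so by \eqref{bounded} a non-zero vector of this form has a bounded number of them, independently of $m$. But it has $m-O(1)$ factors from $A$, and none of these has weight zero. Its eigenvalue is therefore at least $m-O(1)$. For large $m$ this contradicts \eqref{bounded}.
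\end{proof}

\subsection{Proof of Theorem \ref{counter}(2)}
Let $\mathfrak a=SA$. Averaging over $W$ shows that $A^m\cap S_+A^m=B_+A^m$, so $M^{(m)}=\mathfrak a^m/S_+\mathfrak a^m$.

The stabiliser $W_p$ of a point $p\in V\oplus V^*$ is a parabolic subgroup, and near $p$ the ideal $\mathfrak a$ is generated by the $W_p$-alternating polynomials. Indeed, given such a polynomial $f$, choose a $W_p$-invariant $g$ which to high order is $1$ at $p$ and $0$ at the other points of the orbit. The antisymmetrisation of $gf$ over $W$ then agrees to high order at $p$ with a non-zero multiple of $f$, and Krull's intersection theorem applies.

Let $W=H_3$ and $\ell=2$, or $W=E_7$ and $\ell=5$. Every parabolic subgroup of rank at most $\ell$ is a product of groups $G(r,r,n')$. The equality $A^m=A^{(m)}$ of Proposition \ref{leading} passes to products and is unaffected by trivial summands of $V$. Hence $A^{(m)}\subseteq\mathfrak a^m$ locally on the complement of the set $\Delta$ of points whose stabiliser has rank greater than $\ell$. This set has codimension $2\ell+2$.

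Let $X$ be the normalised blow-up of $\mathfrak a$. If no prime divisor of $X$ maps into $\Delta$, then $A^{(m)}\subseteq H^0(X,\mathfrak a^m\OO_X)$ by normality. The direct sum of these spaces of sections is finite over the Rees algebra $\bigoplus_m\mathfrak a^m$, which is finite over $\mathcal R$. This contradicts Proposition \ref{parity}.

So some prime divisor maps into $\Delta$, and its non-empty fibres have dimension at least $2\ell+1$. By scaling and semicontinuity, the fibre of the blow-up over the origin has dimension at least $2\ell+1$. That fibre is $\operatorname{Proj}\bigoplus_mM^{(m)}$. Hence $\dim M^{(m)}\geq cm^{2\ell+1}$ for some $c>0$.

Finally, for $W=H_4$ or $E_8$, take a point $p$ with stabiliser $H_3$ or $E_7$ respectively. The ideal $\mathfrak a^m$ needs at least as many generators as its localisation at $p$. By the second paragraph, that number is $\dim M^{(m)}$ for $W_p$. \hfill$\Box$

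\section{Data}\label{data}

The table contains the values used in \ref{E6}. For $W$ of type $E_6$, the series $g(\tau)=\sum_ag_a(\tau)q^a$ is the fake degree of $\tau$ divided by $(1-q^5)(1-q^6)(1-q^8)(1-q^9)(1-q^{12})$. It can be obtained from the fake degrees in \cite{BL}, or from the character table by Molien's formula.

As usual, $\phi_{d,b}$ has dimension $d$ and first occurs in degree $b$. The first two rows list all $\tau$ with $b\leq3$; these determine $\bar B$ up to degree $6$. The remaining rows list every pair $\{\tau,\tau\otimes\det\}$ which can contribute to the four values of $\eta$. For every $\tau$ other than $\phi_{80,7}$, the $b$-values of $\tau$ and $\tau\otimes\det$ add up to at least $16$. This determines $\bar A$ up to degree $15$.

\medskip
{\footnotesize
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
$\tau$ & $g(\tau)$ & $\tau$ & $g(\tau)$\\
\hline\hline
$\phi_{1,0}$ & $1+q^5+q^6+O(q^7)$ & $\phi_{6,1}$ & $q+q^4+q^5+O(q^6)$\\
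$\phi_{20,2}$ & $q^2+q^3+q^4+O(q^5)$ & $\phi_{30,3}$ & $q^3+O(q^4)$\\
\hline\hline
$\tau$ & $g(\tau)$ & $\tau\otimes\det$ & $g(\tau\otimes\det)$\\
\hline\hline
$\phi_{60,5}$ & $q^5+q^6+q^7+2q^8+3q^9+O(q^{10})$ & $\phi_{60,11}$ & $q^{11}+q^{12}+O(q^{13})$\\
$\phi_{81,6}$ & $q^6+q^7+2q^8+2q^9+O(q^{10})$ & $\phi_{81,10}$ & $q^{10}+q^{11}+2q^{12}+O(q^{13})$\\
$\phi_{24,6}$ & $q^6+q^8+q^9+O(q^{10})$ & $\phi_{24,12}$ & $q^{12}+O(q^{13})$\\
$\phi_{80,7}$ & $q^7+q^9+2q^{10}+3q^{11}+3q^{12}+O(q^{13})$ & $\phi_{80,7}$ & the same\\
$\phi_{90,8}$ & $q^8+2q^9+q^{10}+3q^{11}+4q^{12}+O(q^{13})$ & $\phi_{90,8}$ & the same\\
$\phi_{60,8}$ & $q^8+q^9+2q^{10}+q^{11}+3q^{12}+O(q^{13})$ & $\phi_{60,8}$ & the same\\
$\phi_{10,9}$ & $q^9+O(q^{13})$ & $\phi_{10,9}$ & the same\\
\hline
\end{tabular}
\end{center}}

\end{document}
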